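\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Exact relation between geometric phase and response in finite Fermi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding a random one-body coupling from the Lorentzian ensemble to an arbitrary finite mean-field Hamiltonian, we prove that the mean Berry curvature of the exact many-fermion ground state is the zero-frequency slope of a susceptibility built from Breit-Wigner levels. The relation has no remainder and holds for every matrix size and coupling strength. It gives the mean signed density of level crossings in closed form. For a chaotic mean field, it also yields a proof that the mean geometric phase is given by the classical two-form of Robbins and Berry, when first $\hbar$ and then the damping rate tend to zero.
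\end{abstract}
\maketitle

Chaotic motion in a slowly deforming mean field is a standard picture of collective dynamics in nuclei and other finite Fermi systems \cite{blocki}. To first order in the speed of deformation, the particles react with two forces, friction and geometric magnetism \cite{br}. The quantum form of the second is the curvature whose flux is the geometric phase \cite{berry}. Friction needs a continuous spectrum, whereas the phase is defined for a discrete one. In this Letter we prove an identity that has the phase of a closed system on one side and the response of a damped system on the other.

That the curvature is a linear response coefficient is well established \cite{review}. Robbins and Berry \cite{rb} derived its classical limit for chaotic systems by a formal argument. Jain and Pati \cite{jp} expressed the phase of a Fermi system through the slope of a susceptibility, and inserted the semiclassical susceptibility of Ref.~\cite{gj}. Combescure and Robert \cite{cr} later proved that expansion for a susceptibility smoothed in frequency on a scale independent of $\hbar$. This does not reach the phase, which contains the inverse squares of individual level spacings. Random-matrix theory does treat these small denominators \cite{rmt}, but for isotropic ensembles, in which the mean curvature vanishes and no classical dynamics is left. In transport theory the Kubo-Bastin formula \cite{bastin} is often used with a constant level width. That is an approximation, and Lloyd's exact solution for Cauchy disorder \cite{lloyd} justifies it only for a single Green function.

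We show that for one ensemble the broadened formula gives the mean geometric phase exactly, with all small denominators included. Its classical limit can then be taken rigorously. To our knowledge, neither statement has been proved before.

Let $H({\bf R})$ be any smooth family of $N\times N$ Hermitian matrices, $N\ge2$. We add an ${\bf R}$-independent Hermitian matrix $W$ with probability density
\begin{equation}
P(W)\propto\det(\eta^2+W^2)^{-N},\qquad \eta>0 .
\label{ens}
\end{equation}
This is the Lorentzian ensemble \cite{brouwer}, characterized by the fact that $U=(W+i\eta)(W-i\eta)^{-1}$ is uniformly distributed on the unitary group. An overbar will denote the ensemble mean. The mean Green function of $H+W$ is $G(E)=(E-H+i\eta)^{-1}$, so every level of $H$ acquires a Breit-Wigner shape. The spectral function and the smoothed staircase are
\begin{equation}
D(E)=\frac{\eta}{\pi}\,GG^\dagger,\qquad
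{\cal N}(E)=\int_{-\infty}^{E}\Tr D(E')\,dE' .
\end{equation}

Let $\Sigma$ be a compact oriented surface in parameter space, with boundary ${\cal C}$ and local coordinates $R^1,R^2$. Degenerate matrices have codimension three. Hence, with probability one, the levels $E_1<\dots<E_N$ of $H+W$ are simple everywhere on $\Sigma$. The geometric phase of the normalized eigenvector $\psi_n$ around ${\cal C}$ is the real number
\begin{equation}
\gamma_n=\int_\Sigma F(\psi_n),\qquad F(\psi)=i\,d\psi^\dagger\wedge d\psi .
\end{equation}

When an eigenvalue of $W$ passes through infinity, all the labels $n$ shift by one. A label insensitive to this is
\begin{equation}
\nu_n=n-\tfrac12-\zeta,\qquad \zeta=-\frac1\pi\Tr\arctan\frac W\eta .
\end{equation}
The offset $\zeta$ does not depend on ${\bf R}$. It has mean zero and variance of order $\ln N$ \cite{ks}. For any bounded measurable occupation function $\varphi$, we consider
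\begin{equation}
\gamma=\sum_n\varphi(\nu_n)\,\gamma_n .
\label{gam}
\end{equation}
The main case is the Fermi sea, $\varphi(\nu)=1$ for $\nu\le x$ and $0$ otherwise. Then $\gamma$ is the Berry phase of the ground-state Slater determinant with $n_F$ particles, where $n_F$ is the integer in $[0,N]$ nearest to $x+\zeta$. We compute $\overline\gamma$ in four steps.

First, we pass to a unitary eigenvalue problem, as in the scattering approach to quantization \cite{scatt}. Put
\begin{equation}
S=(E-H-i\eta)\,G,\qquad V(E,{\bf R})=US .
\end{equation}
Then $(H+W)\psi=E\psi$ holds if and only if the vector $a=(E-H+i\eta)\psi$ obeys $Va=a$, and in that case $a=(W+i\eta)\psi$. On the space of $(E,{\bf R})$, the Hermitian matrix of one-forms
\begin{equation}
K=-iV^{-1}dV=2\eta\,G^\dagger(dE-dH)\,G
\label{K}
\end{equation}
does not depend on $U$. Let $z_k=e^{i\theta_k}$ and $v_k$ be the eigenvalues and eigenvectors of $V$, and write $K_{kl}=v_k^\dagger Kv_l$. First-order perturbation theory gives
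\begin{equation}
d\theta_k=K_{kk},\qquad
F(v_k)=i\sum_{l\ne k}\frac{K_{kl}\wedge K_{lk}}{|z_k-z_l|^2}.
\label{pert}
\end{equation}
The $dE$ component of $K$ is $2\pi D>0$, so all eigenphases increase with $E$.

As $E\to-\infty$, $V$ tends to $U$, whose eigenphases, taken in $(0,2\pi)$, add up to $2\pi(N/2+\zeta)$. Since $\det S=e^{2\pi i{\cal N}}$, this sum has grown by $2\pi{\cal N}(E)$ at energy $E$. At $E=E_n$ there have been $n$ passages of an eigenvalue through $1$. Let $z_k$ be the eigenvalue now equal to $1$, and let $\theta_{lk}\in(0,2\pi)$ be $\theta_l-\theta_k$ modulo $2\pi$. Then $N/2+\zeta+{\cal N}=n+\sum_{l\neq k}\theta_{lk}/2\pi$, that is,
\begin{equation}
\nu_n={\cal N}(E_n)+\xi_k,\qquad
\xi_k=\sum_{l\ne k}\Big(\frac12-\frac{\theta_{lk}}{2\pi}\Big).
\label{count}
\end{equation}

Second, we show that in $\overline\gamma$ we may replace $\psi_n$ by the unit vector $a_n\propto(W+i\eta)\psi_n$. The two Berry connections differ by a gauge-invariant one-form:
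\begin{equation}
F(\psi_n)-F(a_n)=d\vartheta_n,\quad
\vartheta_n=\frac{{\rm Im}\,\psi_n^\dagger W^2d\psi_n}{\eta^2+\|W\psi_n\|^2},
\end{equation}
where $d\psi_n=\sum_{m\ne n}\psi_m(\psi_m^\dagger\,dH\,\psi_n)/(E_n-E_m)$. The weights $\varphi(\nu_n)$ are constant on $\Sigma$, so the replacement changes $\gamma$ by $\sum_n\varphi(\nu_n)\oint_{\cal C}\vartheta_n$.

All these quantities are integrable over the ensemble. We have $W\,d\psi_n=(E_n-H)\,d\psi_n+(dE_n-dH)\psi_n$ and $|E_n|\le\|W\psi_n\|+\|H\|$. Hence $\|d\psi_n\|$, $\|da_n\|$ and $|\vartheta_n|$ are at most $c\,(1+1/\Delta)$, where $\Delta$ is the smallest level spacing and $c$ does not depend on $W$. Also
\[
\left|\frac{\det(H+W+i\eta)}{\det(W+i\eta)}\right|\le\Big(1+\frac{\|H\|}{\eta}\Big)^N,
\]
so the density of $H+W$ is at most a constant times (\ref{ens}). The quadratic level repulsion of (\ref{ens}) then bounds $\overline{\Delta^{-2}}$ uniformly on $\Sigma$.

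Now fix a point of ${\cal C}$, and a basis in which $H$ is diagonal there. The mean of $\varphi(\nu_n)\vartheta_n$ is linear in $dH$. Conjugating both $W$ and $dH$ by a diagonal unitary matrix changes none of $P(W)$, $\nu_n$ and $\vartheta_n$. Averaging over such matrices, we may replace $dH$ by its diagonal part, which is real. For real $dH$, the map $W\to W^*$ preserves $P(W)$ and $\nu_n$ and reverses the sign of $\vartheta_n$. The mean therefore vanishes, as claimed.

Third, we use the invariance of the ensemble under $U\to e^{-i\alpha}U$ and average over $\alpha\in(0,2\pi)$. The levels belonging to $e^{-i\alpha}U$ are the solutions of $\theta_k(E,{\bf R})=\alpha$ modulo $2\pi$. On such a level $a_n=v_k$ and $\partial_iE_n=-\partial_i\theta_k/\partial_E\theta_k$, so that
\[
F(a_n)_{12}=[d\theta_k\wedge F(v_k)]_{E12}\,/\,\partial_E\theta_k .
\]
Equation (\ref{count}) still applies, because $\xi_k$ involves only differences of eigenphases. The change of variable $d\alpha=\partial_E\theta_k\,dE$ and Eq.~(\ref{pert}) give
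\begin{equation}
\overline\gamma=\frac{i}{2\pi}\int_{\mathbb R\times\Sigma}
\overline{\sum_{k\ne l}\varphi({\cal N}+\xi_k)
\frac{K_{kk}\wedge K_{kl}\wedge K_{lk}}{|z_k-z_l|^2}},
\label{three}
\end{equation}
with orientation $dE\,dR^1dR^2$. This converges absolutely, since $|z_k-z_l|^{-2}$ has a finite mean and $K=O(E^{-2})$ at large $|E|$.

Fourth, we evaluate the mean in (\ref{three}). At fixed $(E,{\bf R})$, $K$ is not random and $V$ is uniform on the unitary group. Its eigenvectors thus form a uniform frame, independent of the eigenphases. Summed over $l\ne k$, the numerator is $(v_k^\dagger Kv_k)\wedge(v_k^\dagger K^2v_k)$, where powers of $K$ are wedge products. As $\Tr K^2=0$, its mean is $\Tr K^3/[N(N+1)]$. All $l$ contribute equally, so
\begin{equation}
\overline{K_{kk}\wedge K_{kl}\wedge K_{lk}}=\frac{\Tr K^3}{N(N^2-1)}.
\label{vec}
\end{equation}

For the eigenphases, fix $k$ and use the $M=N-1$ variables $y_l=\cot(\theta_{lk}/2)$. Their joint density is
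\[
\rho\propto\prod_{l<m}(y_l-y_m)^2\prod_l(1+y_l^2)^{-N}.
\]
With $p_r=\sum_ly_l^r$, we have $\pi\xi_k=\sum_l\arctan y_l$ and $4\sum_{l\ne k}|z_k-z_l|^{-2}=M+p_2$. Let $[\,\cdot\,]$ denote integration against $\rho\,e^{2\pi i\tau\xi_k}$, with $\tau$ real. The Cauchy form of Selberg's integral \cite{fw} states that the integral of $\prod_{l<m}(y_l-y_m)^2\prod_l(1+iy_l)^{-a}(1-iy_l)^{-b}$, at fixed $a+b>2M-1$, is proportional to $\prod_{j=0}^{M-1}1/[\Gamma(a-j)\Gamma(b-j)]$. Taking $a=N-\tau$ and $b=N+\tau$, we get
\begin{equation}
[1]=\prod_{j=2}^Ng_j,\qquad
g_j(\tau)=\frac{\Gamma(j)^2}{\Gamma(j+\tau)\Gamma(j-\tau)}.
\end{equation}

Next we integrate $\sum_l\partial_l\{(1+y_l^2)\,u_l\,\rho\,e^{2\pi i\tau\xi_k}\}$ for the three choices $u_l=1$, $p_1$ and $y_l$. There are no boundary terms, because $\rho=O(y_l^{-4})$. The results are
\begin{align*}
[p_1]&=i\tau M[1],\\
[M+p_2]&=2[p_1^2]-2i\tau M[p_1],\\
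2[p_2]&=M^2[1]+[p_1^2]+2i\tau[p_1].
\end{align*}
They give $[M+p_2]=\frac23(N^2-1)(1-\tau^2)[1]$. Since $(1-\tau^2)g_2=g_1$,
\begin{equation}
\overline{\sum_{k\ne l}\frac{e^{2\pi i\tau\xi_k}}{|z_k-z_l|^2}}
=\frac{N(N^2-1)}6\;g_1\prod_{j=3}^Ng_j .
\label{phases}
\end{equation}
Each $g_j$ is the Fourier transform of the probability density proportional to $\cos^{2j-2}(\pi s)$ on $|s|<\frac12$; similar factorizations are known for the characteristic polynomial \cite{ks}. Let $p(s)$ be the convolution of these densities for $j=1,3,4,\dots,N$. It is even, and its variance is $(2\pi^2)^{-1}\ln N+O(1)$. Define the effective occupation
\begin{equation}
w(E,{\bf R})=\int ds\,p(s)\,\varphi\big({\cal N}(E,{\bf R})+s\big).
\label{w}
\end{equation}
For the Fermi sea, $w$ is a step rounded over about $\sqrt{\ln N}$ levels.

The factors $N(N^2-1)$ in (\ref{vec}) and (\ref{phases}) cancel. Writing $H_i=\partial H/\partial R^i$ and using (\ref{K}), we obtain
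\begin{align}
\overline\gamma&=\frac{i}{12\pi}\int_{\mathbb R\times\Sigma}w\,\Tr K^3\nonumber\\
&=2\pi^2i\int_\Sigma d^2R\int dE\;w\,\Tr\big(D^2[H_1DH_2-H_2DH_1]\big).
\label{wz}
\end{align}
The form $\Tr K^3$ is the Wess-Zumino form of $S$, whose topological connection with Berry curvature is known \cite{gerbe}. Here it gives the mean flux through any surface, open or closed.

To read (\ref{wz}) as a response, take the retarded susceptibility of independent fermions with broadened levels and occupation $w$,
\begin{align}
\chi_{ij}(\omega)=-\int dE\,w\,\Tr\big\{&D(E)H_iG(E+\hbar\omega)H_j\nonumber\\
{}+{}&D(E)H_jG^\dagger(E-\hbar\omega)H_i\big\}.
\end{align}
Differentiate at $\omega=0$ and use $G^2+G^{\dagger2}=2\pi D/\eta-4\pi^2D^2$. The term linear in $D$ drops out of $\chi_{12}-\chi_{21}$, and the other term reproduces (\ref{wz}). This proves our main relation. \emph{For every $H({\bf R})$, $N$, $\eta$ and $\varphi$,}
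\begin{equation}
\overline\gamma=\frac{i}{2\hbar}\int_\Sigma d^2R\;
\frac{\partial(\chi_{12}-\chi_{21})}{\partial\omega}\bigg|_{\omega=0}.
\label{main}
\end{equation}
The corresponding relation of Ref.~\cite{jp} is written for the absorptive combination $\chi''_{12}-\chi''_{21}$. That combination is even in $\omega$, and it must be replaced by the retarded one used here.

As a check, take $H={\bf R}\cdot\boldsymbol\sigma$, $x=1$, and for $\Sigma$ a sphere whose radius tends to infinity. Then $\gamma=2\pi$ when $|\zeta|<\frac12$, and $\gamma=0$ otherwise. For $N=2$ the density of $\zeta$ is $1-|\zeta|+\sin(2\pi|\zeta|)/2\pi$, so $\overline\gamma/2\pi=\frac34+\pi^{-2}$. Equation (\ref{wz}) gives $1-4\int_0^{1/2}(\frac12-s)\sin^2(\pi s)\,ds$, which is the same number.

A second exact relation follows when $\Sigma$ encloses a region in a three-dimensional parameter space. For the Fermi sea, $\gamma/2\pi$ is then the number of crossings between levels $n_F$ and $n_F+1$ inside the region, counted with their monopole charges. The form $\Tr K^3$ is closed, so Stokes' theorem turns the integrand $w\Tr K^3$ of (\ref{wz}) into $-dw\wedge\Tr K^3$. By (\ref{w}), $dw=\partial_Ew\,[dE-\Tr(D\,dH)/\Tr D]$. The mean signed density of crossings is therefore
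\begin{equation}
q({\bf R})=-2\pi\int dE\,\frac{\partial w}{\partial E}\,
{\rm Im}\Tr\big(D\tilde H_1D\tilde H_2D\tilde H_3\big),
\label{mono}
\end{equation}
where $\tilde H_i=H_i-\Tr(DH_i)/\Tr D$.

We now take the classical limit of (\ref{main}) for the Fermi sea. Let $\hat h({\bf R})=\frac12|{-i\hbar\nabla}-{\bf A}|^2+{\cal U}$ act on a closed manifold of dimension $f\ge2$, with ${\bf A}$ and ${\cal U}$ smooth in position and in ${\bf R}$. Let $h$ be the classical Hamiltonian. Fix a phase-space volume $\Omega>0$, and define the Fermi energy $\mu({\bf R})$ by ${\rm vol}\{h\le\mu\}=\Omega$. We assume that, for all ${\bf R}\in\Sigma$, the shell $h=\mu$ has no critical point and its periodic orbits have measure zero. The last condition holds whenever the motion on the shell is ergodic.

For $H$ we take $\hat h$ compressed to the fixed model space $-\hbar^2\nabla^2\le p_0^2$, with $p_0$ so large that $|p|<p_0$ wherever $h\le\mu+1$. Then $N=O(\hbar^{-f})$ and $\|H_i\|=O(1)$. We set
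\begin{equation}
x=\Omega/(2\pi\hbar)^f,\qquad \eta=\epsilon\hbar ,
\end{equation}
with a fixed damping rate $\epsilon>0$.

The truncation has no effect near the Fermi energy. Let $\Pi$ project on the eigenfunctions of $\hat h$ below $\mu+1$. They are concentrated on $h\le\mu+1$, so they lie in the model space up to $O(\hbar^\infty)$ in every Sobolev norm. Hence $(H-\hat h)\Pi=O(\hbar^\infty)$, and by the min-max principle the corresponding levels of $H$ and $\hat h$ agree to that accuracy. Conversely, if $H\psi=E\psi$ with $E\le\mu+\frac12$, then $\Pi(\hat h-E)\psi=O(\hbar^\infty)$ and $\psi^\dagger(\hat h-E)\psi=0$. These force $(1-\Pi)\psi=O(\hbar^\infty)$. Below $\mu+\frac12$ we may thus replace $H$ by $\hat h$.

We use three standard results \cite{ds}: Weyl's law, Egorov's theorem for fixed times, and the short-time trace formula. For the last, let $\hat c$ have a smooth, compactly supported symbol $c$. Let $g$ be a Schwartz function whose Fourier transform vanishes outside a small enough interval $|t|<t_0$. Then, uniformly for $\mu'$ near $\mu$,
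\begin{align}
&\frac{(2\pi\hbar)^f}{\hbar}\Tr\Big[g\Big(\frac{\hat h-\mu'}{\hbar}\Big)\hat c\Big]\nonumber\\
&\qquad=\int g(u)\,du\int d^fq\,d^fp\;\delta(\mu'-h)\,c+o(1).
\label{weyl}
\end{align}
In particular, an interval of length $\hbar$ near $\mu$ contains $O(\hbar^{1-f})$ levels, uniformly on $\Sigma$.

Under our assumption on periodic orbits, (\ref{weyl}) extends to all Schwartz functions $g$ as $\hbar\to0$ and $\mu'\to\mu$, by the usual argument \cite{ds,pr}. The bound on the number of levels allows us to assume that $g$ contains only times $|t|\le T$. We split $c$ into pieces whose supports miss their own images under the flow for $t_0/2\le|t|\le T$, and a remainder with small mean square on the shell. By Egorov's theorem, these times contribute $O(\hbar^\infty)$ to each piece, whatever the value of $\mu'$. The contribution of the remainder is small by the Schwarz inequality and (\ref{weyl}).

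By (\ref{w}), $w$ is a mixture, with weight $p(s)$, of sharp steps at the energies $\mu'$ that solve ${\cal N}(\mu')=x+s$. (If there is no solution, the step lies at $\pm\infty$ and contributes zero.) Let $e_j$ be the eigenvalues of $H$, and put $u_j=(e_j-\mu')/\eta$ and $\ell(u)=1/(1+u^2)$. For one sharp step, the integrand over $\Sigma$ in (\ref{wz}) is
\begin{align}
B(\mu')&=\frac{i}{\eta^2}\sum_{j,k}(H_1)_{jk}(H_2)_{kj}\,\kappa(u_j,u_k),\label{B}\\
\kappa(u,v)&=\frac2\pi\int_{-\infty}^0dr\,\ell(r-u)\,\ell(r-v)\nonumber\\
&\qquad\qquad\times[\ell(r-u)-\ell(r-v)].\nonumber
\end{align}
The last integrand has zero integral over the whole line, so either half-line can be used. Choosing the one that avoids whichever of $u,v$ has the larger modulus, we find
\begin{equation}
|\kappa(u,v)|\le2\,\ell\big(\max\{|u|,|v|\}\big).
\label{kb}
\end{equation}
Also $\sum_k|(H_1)_{jk}(H_2)_{kj}|\le\|H_1\|\|H_2\|$, and likewise for the sum over $j$. Hence $B=O(\hbar^{-f-2})$ for every $\mu'$.

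By Chebyshev's inequality, the values $|s|>1/\hbar$ have weight $O(\hbar^2\ln N)$. They contribute $O(\hbar^{-f}\ln N)$, which is negligible on the scale $\hbar^{-f-1}$ that concerns us. For $|s|\le1/\hbar$, Weyl's law gives $\mu'\to\mu$ uniformly. It remains to find the limit of $B(\mu')$ as $\hbar\to0$ and $\mu'\to\mu$.

By (\ref{kb}), the terms of the sum in (\ref{B}) with $\max\{|u_j|,|u_k|\}>L$ add up to $O(\hbar^{1-f}/L+\hbar^{2-f})$. The second part of this estimate accounts for the levels at a finite distance from $\mu$. The whole sum is likewise $O(\hbar^{1-f})$, uniformly on $\Sigma$. We may therefore cut $\kappa$ off smoothly at large $L$, and approximate it uniformly by finite sums of products $b_1(u)b_2(v)$ of smooth, compactly supported functions.

For each product we write $b_2$ as a Fourier integral, which turns $H_1$ into a Heisenberg operator. Egorov's theorem and (\ref{weyl}) then replace the trace by the classical correlation function
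\begin{equation}
C_{ij}(t)=\int d^fq\,d^fp\;\delta(\mu-h)\,(\partial_ih)_t\,\partial_jh .
\end{equation}
By the spectral theorem for the flow, $C_{12}(t)=C_{21}(-t)=\int e^{i\omega t}m(d\omega)$ with a finite complex measure $m$. Letting $L\to\infty$, we obtain
\begin{equation}
(2\pi\hbar)^f\hbar\,B\;\to\;\frac i\epsilon\int m(d\omega)\int dv\,\kappa\Big(v+\frac\omega\epsilon,v\Big).
\label{lim}
\end{equation}
An integration by parts evaluates the inner integral:
\begin{align*}
\int dv\,\kappa(v+b,v)&=-\frac{4b}\pi\int dr\,r^2\,\ell\big(r-\tfrac b2\big)^2\ell\big(r+\tfrac b2\big)^2\\
&=-\frac b{b^2+4}.
\end{align*}
The limit (\ref{lim}) is thus $-i\int m(d\omega)\,\omega/(\omega^2+4\epsilon^2)$, and $\omega/(\omega^2+4\epsilon^2)=\int_0^\infty e^{-2\epsilon t}\sin\omega t\,dt$. Dominated convergence on $\Sigma$ completes the proof of the semiclassical relation. \emph{For every $\epsilon>0$,}
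\begin{align}
&\lim_{\hbar\to0}(2\pi\hbar)^f\hbar\,\overline\gamma\nonumber\\
&\quad=-\frac12\int_\Sigma d^2R\int_0^\infty dt\,e^{-2\epsilon t}\,[C_{12}(t)-C_{21}(t)].
\label{cl}
\end{align}

Suppose now that $C_{12}-C_{21}$ is integrable over $t$ and $\Sigma$. This is so when the flow mixes exponentially, uniformly in ${\bf R}$, because the product of the shell averages cancels in the difference. We can then let $\epsilon\to0$ in (\ref{cl}) and drop the exponential. By a diagonal argument, the undamped formula also holds as a single limit $\hbar\to0$, provided $\eta/\hbar$ tends to zero slowly enough. The two-form of Ref.~\cite{rb} for one level is $\frac12\partial_\Omega\int_0^\infty(C_{12}-C_{21})\,dt$. The result is therefore the Robbins-Berry formula summed over the Fermi sea, now established for the mean phase of exact eigenstates.

These relations make precise the link between geometric phase and damping suggested in Ref.~\cite{jp}. Each member of the ensemble is a closed system, with discrete levels and a well-defined phase. Yet the mean phase is given by a susceptibility with continuous absorption. For the Fermi sea, the symmetric part of $-i\,\partial_\omega\chi_{ij}(0)$ is
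\[
-\pi\hbar\int dE\,\partial_Ew\,\Tr(DH_iDH_j),
\]
the Kubo-Greenwood friction tensor of the broadened levels. Its antisymmetric part is $-\hbar$ times the mean Berry curvature. Friction and curvature are thus the two parts of one tensor.

Equation (\ref{main}) needs neither chaos nor zero temperature. A thermal choice of $\varphi$ changes only $w$, and the slope is still taken at $\omega=0$, rather than at a temperature-dependent frequency as conjectured in Ref.~\cite{jp}. Choosing for $\varphi$ the indicator of a unit interval gives the mean phase of a single level. In that case $H$ may equally be the matrix of an interacting many-body Hamiltonian.

Our results concern the ensemble mean, with the particle number tied to the offset $\zeta$, and the proof is specific to the Lorentzian ensemble. We have not bounded the fluctuations of $\gamma$, and we do not claim the classical limit for a single Hamiltonian with $W=0$. The periodic-orbit corrections and the open-path phase discussed in Ref.~\cite{jp} are also not treated here.

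To summarize, the mean geometric phase of a finite Fermi system with a Lorentzian random coupling is exactly the flux of the slope of a damped susceptibility. This identity removes the small denominators without approximation. It determines the mean signed density of level crossings and, for chaotic mean fields, proves the classical limit of the mean phase.

\begin{thebibliography}{99}
\bibitem{blocki} J. Blocki \emph{et al.}, Ann. Phys. (N.Y.) {\bf 113}, 330 (1978).
\bibitem{br} M. V. Berry and J. M. Robbins, Proc. R. Soc. A {\bf 442}, 659 (1993).
\bibitem{berry} M. V. Berry, Proc. R. Soc. A {\bf 392}, 45 (1984).
\bibitem{review} M. Kolodrubetz, D. Sels, P. Mehta, and A. Polkovnikov, Phys. Rep. {\bf 697}, 1 (2017).
\bibitem{rb} J. M. Robbins and M. V. Berry, Proc. R. Soc. A {\bf 436}, 631 (1992).
\bibitem{jp} S. R. Jain and A. K. Pati, Phys. Rev. Lett. {\bf 80}, 650 (1998); chao-dyn/9804037.
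\bibitem{gj} P. Gaspard and S. R. Jain, Pramana {\bf 48}, 503 (1997).
\bibitem{cr} M. Combescure and D. Robert, Ann. Phys. (N.Y.) {\bf 305}, 45 (2003); math-ph/0211053.
\bibitem{rmt} P. N. Walker and M. Wilkinson, Phys. Rev. Lett. {\bf 74}, 4055 (1995); M. V. Berry and P. Shukla, J. Phys. A {\bf 51}, 475101 (2018); O. Gat and M. Wilkinson, SciPost Phys. {\bf 10}, 149 (2021); A.-G. Penner, F. von Oppen, G. Zar\'and, and M. R. Zirnbauer, Phys. Rev. Lett. {\bf 126}, 200604 (2021).
\bibitem{bastin} A. Bastin, C. Lewiner, O. Betbeder-Matibet, and P. Nozi\`eres, J. Phys. Chem. Solids {\bf 32}, 1811 (1971).
\bibitem{lloyd} P. Lloyd, J. Phys. C {\bf 2}, 1717 (1969).
\bibitem{brouwer} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains} (AMS, Providence, 1963); P. W. Brouwer, Phys. Rev. B {\bf 51}, 16878 (1995).
\bibitem{ks} J. P. Keating and N. C. Snaith, Commun. Math. Phys. {\bf 214}, 57 (2000); P. Bourgade, C. P. Hughes, A. Nikeghbali, and M. Yor, Duke Math. J. {\bf 145}, 45 (2008).
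\bibitem{scatt} E. B. Bogomolny, Nonlinearity {\bf 5}, 805 (1992); E. Doron and U. Smilansky, \emph{ibid.} {\bf 5}, 1055 (1992).
\bibitem{fw} P. J. Forrester and S. O. Warnaar, Bull. Amer. Math. Soc. {\bf 45}, 489 (2008).
\bibitem{gerbe} M. K. Murray and D. Stevenson, J. Geom. Phys. {\bf 58}, 1571 (2008); D. Monaco and C. Tauber, Lett. Math. Phys. {\bf 107}, 1315 (2017).
\bibitem{ds} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999), Chaps. 9--11; R. Schubert, Ann. Henri Poincar\'e {\bf 7}, 1085 (2006), Sec. 2.
\bibitem{pr} V. Petkov and D. Robert, Commun. Partial Differ. Equ. {\bf 10}, 365 (1985).
\end{thebibliography}

\end{document}
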